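\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Splitting Algebras and Linearity Defect]{Splitting Algebras: Cohen-Macaulay posets and the linearity defect of every module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kloefkorn and Shelton proved that a finite ranked poset $\Gamma$ is Cohen-Macaulay exactly when it is uniform and the trivial module over the algebra $R_\Gamma$ has a linear resolution. We extend this to all finitely generated modules. If $\Gamma$ is Cohen-Macaulay of rank $n$, then each of them has linearity defect at most $n-1$, and this bound is optimal on both sides. If $\Gamma$ is uniform but not Cohen-Macaulay, then each non-free one has infinite linearity defect. For left modules we compute the largest linearity defect exactly, from the cohomology of certain generalized intervals of $\Gamma$. For the quadratic dual of the splitting algebra of a Cohen-Macaulay poset we prove the optimal bound $n-1$ on the right, and we classify the posets for which it holds on the left.
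\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is a field. It is the ground field of every algebra and the coefficient field for the (co)homology of every space.

Consider a finite ranked poset $\Gamma$ with least element $*$ and largest rank $n\ge1$, and let $x\to y$ mean that $x$ covers $y$. The finite dimensional algebra $R_\Gamma$ is generated by elements $r_x$, $x\ne *$, subject to
$$r_xr_y=0\ \text{ for } x\not\to y,\qquad r_x\sum_{x\to y\ne *}r_y=0 .$$
Its quadratic dual $A'_\Gamma$ is generated by elements $v_x$, $x\neq *$, subject to $v_xv_y=v_xv_z$ for $x\to y$ and $x\to z$. For uniform $\Gamma$, this is an associated graded algebra of the {\it splitting algebra} $A_\Gamma$ of Gelfand, Retakh, Serconek and Wilson \cite{GRSW}.

The main theorem of Kloefkorn and Shelton \cite{KS} says that $\Gamma$ is Cohen-Macaulay if and only if $\Gamma$ is uniform and $R_\Gamma$ is Koszul. Shelton \cite{Sh} then computed the cohomology of the associated graded algebra of $A_\Gamma$. Kloefkorn \cite{K} treated non-uniform posets, showing that $R_\Gamma$ is Koszul exactly when all intervals $[*,x]$ are weakly Cohen-Macaulay. These theorems describe the resolution of the trivial module. Our subject is the resolution of an arbitrary module.

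The {\it linearity defect} $\ld(M)$ is the last homological degree in which the linear part of the minimal resolution of $M$ has homology (\cite{EFS}, \cite{HI}; see \ref{lddef}). An algebra is Koszul when $\ld(\F)=0$. It is {\it absolutely Koszul} \cite{IR} when all finitely generated modules have finite linearity defect. Koszul algebras need not be absolutely Koszul. Even when they are, there may be no bound common to all modules, as exterior algebras show (see \cite{Y}). Our first main theorem strengthens both implications of the theorem of \cite{KS}.

\begin{thm}\label{intro1}
For any finite ranked poset $\Gamma$ of rank $n$, the following are equivalent.

{\rm(1)} $R_\Gamma$ is Koszul.

{\rm(2)} Some non-free finitely generated $R_\Gamma$-module, left or right, has finite linearity defect.

{\rm(3)} Every finitely generated $R_\Gamma$-module, left or right, has linearity defect at most $n-1$.

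\noindent For uniform $\Gamma$, each condition is therefore equivalent to the Cohen-Macaulay property. For every $n$ and on either side, the bound in {\rm(3)} is attained for some Cohen-Macaulay poset.
\end{thm}

The modules here need not be graded. Our second main theorem gives the best bound on the left for each individual poset. It uses intervals whose lower end is a set: if $b$ is an upper bound of $W\subset\Gamma$, put
$$(W,b)=\{y\in\Gamma \mid w<y<b \text{ for all } w\in W\}.$$
We write $\Delta(P)$ for the order complex of a poset $P$.

\begin{thm}\label{intro2}
Let $\Gamma$ be a finite ranked poset and $c\ge0$. The following are equivalent.

{\rm(1)} $\Gamma$ is uniform and every finitely generated left $R_\Gamma$-module has linearity defect at most $c$.

{\rm(2)} $\Gamma$ is Cohen-Macaulay and, for every set $W$ of two or more elements of one rank $j$ and every upper bound $b$ of $W$,
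$$\tilde H^i(\Delta((W,b)))=0\quad\text{for all } i<\rk(b)-j-1-c .$$
\end{thm}

We have no corresponding formula on the right. The best bounds on the two sides can be $1$ and $n-1$ for the same poset (see \ref{ladder}).

If $\Gamma$ is Cohen-Macaulay, the splitting algebra is Koszul too, and the same questions arise for its quadratic dual $A_\Gamma^!$. Here a further topological condition appears, on one side only.

\begin{thm}\label{intro3}
Let $\Gamma$ be Cohen-Macaulay of rank $n$. Every finitely generated right $A_\Gamma^!$-module has linearity defect at most $n-1$, and this is optimal for every $n$. The same bound holds for left modules if
$$H^1(\Delta(\{x\in\Gamma\mid x>a\}))=0\quad\text{for all } a\in\Gamma .$$
Otherwise some finitely generated left $A^!_\Gamma$-module has infinite linearity defect.
\end{thm}

Behind this is a sharp bound on the degrees of all syzygies over $A_\Gamma$, valid for every ranked poset (see \ref{main3}).

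We pass between linearity defect and regularity by Koszul duality, following \cite{EFS}, \cite{HI} and \cite{Y}. Uniform bounds on syzygy degrees over noncommutative algebras were studied by Piontkovski \cite{Pi}, and Bouhada \cite{Bo} bounds the linearity defect over quadratic monomial algebras by two. The implication from (2) to (1) in \ref{intro1} comes from finding $\F$ as a summand of high syzygies, a phenomenon known for certain commutative rings from \cite{DE}.

Section 2 collects definitions and quoted results, and Section 3 proves a general bound on syzygies. Theorems \ref{intro1} and \ref{intro2} are established in \ref{main1} and \ref{main2}. The examples showing optimality are in Section 6. Section 7 treats the splitting algebra and proves Theorem \ref{intro3} by way of \ref{main3} and \ref{sharpA}.

\section{Definitions and preliminaries}

\begin{defn}
A finite poset $\Gamma$ with least element $*$ is {\it ranked} if, for each $x$, all maximal chains of $[*,x]$ have one length $\rk(x)$. The rank of $\Gamma$ is the largest value $n$ of $\rk$, and we always assume $n\geq1$. We set $\Gamma_+=\Gamma\setminus\{*\}$,
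$$\Gamma(j)=\{x\mid \rk(x)=j\},\qquad S_x(k)=\{y\le x\mid \rk(y)=\rk(x)-k\}.$$

(1) $\Gamma$ is {\it uniform} if, for each $x$, any two elements of $S_x(1)$ are joined by a sequence in $S_x(1)$ whose consecutive terms cover a common element.

(2) $\Gamma$ is {\it Cohen-Macaulay} if $\tilde H^i(\Delta((a,b)))=0$ for all $a<b$ and all $i\ne \rk(b)-\rk(a)-2$.
\end{defn}

As usual, the empty complex has reduced (co)homology $\F$ in degree $-1$. The symbols $P_{<x}$, $P_{>x}$, etc.\ denote the evident subposets of a poset $P$. We define splitting algebras for a class of posets that is closed under reversing the order.

\begin{defn}
A {\it layered poset of height $n$} is a finite poset $P$ with a height function $P\to\{0,\dots,n\}$ that drops by one along each edge $e_{xy}=(x\to y)$. For a path $\pi$ with consecutive edges $e_1,\dots,e_l$, let $f_\pi=(s-e_1)\cdots(s-e_l)$, where $s$ is a central variable. The algebra $A_P$ is generated in degree one by the edges. Its relations are the coefficients of $f_\pi-f_{\pi'}$, for paths $\pi,\pi'$ with the same endpoints. For $y\ge z$ we write $f_{yz}\in A_P[s]$ for the polynomial of any path from $y$ to $z$.
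\end{defn}

Reversing the order of $P$ replaces $A_P$ by its opposite algebra. In $A_\Gamma$, let $v_x$ be the sum of the edges on a path from $x$ to $*$. Then $v_*=0$ and $e_{xy}=v_x-v_y$.

We use two known theorems. The second goes back to \cite{GRSW}; for this form, see \cite[Sections 1 and 2]{Sh} and \cite[Section 1]{KS}.

\begin{thm}[{\cite[Theorem 1.2]{KS}}]\label{KS}
$\Gamma$ is Cohen-Macaulay if and only if it is uniform and $R_\Gamma$ is Koszul.
\end{thm}

\begin{thm}\label{basis}
Let $\Gamma$ be uniform.

{\rm(1)} If $A_\Gamma$ is filtered by giving $v_x$ weight $\rk(x)$, the associated graded algebra is $A'_\Gamma$. If $A'_\Gamma$ is Koszul, so is $A_\Gamma$.

{\rm(2)} For $1\le k\le \rk(x)$, the product $e(x,k)=v_{x_1}\cdots v_{x_k}\in A'_\Gamma$ along a path $x=x_1\to\cdots\to x_k$ is independent of the path. In particular $e(x,k)e(y,l)=e(x,k+l)$ when $y\in S_x(k)$.

{\rm(3)} The {\rm good monomials} $e(x_1,k_1)\cdots e(x_r,k_r)$, where $r\ge0$ and $x_{i+1}\notin S_{x_i}(k_i)$ for all $i<r$, form a basis of $A'_\Gamma$.
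\end{thm}

For Cohen-Macaulay $\Gamma$ it follows that $A_\Gamma^!$ is Koszul with the same Hilbert series as $R_\Gamma$. In particular it is finite dimensional.

\begin{defn}\label{lddef}
(1) Let $N$ be a graded right module, bounded below, over a connected graded algebra $A$. We let $\tau(N)$ be the supremum of $q$, and $\reg(N)$ the supremum of $q-p$, over all pairs with $\Tor^A_p(N,\F)_q\ne0$. Shifts are given by $N(k)_q=N_{q+k}$.

(2) Let $R$ be a finite dimensional connected graded algebra generated in degree one. Let $F_\bullet$ be the minimal free resolution of a finitely generated right module $M$, with syzygies $\Omega^iM$, and put $T_i=F_i/F_iR_+$. The differential induces maps
$$T_i\to F_{i-1}R_+/F_{i-1}R_+^2=T_{i-1}\otimes R_1 .$$
These make $T_\bullet\otimes R$ a complex, the {\it linear part} of $F_\bullet$. We set $\ld(M)=\sup\{i\mid H_i(T_\bullet\otimes R)\ne0\}$.

The definitions for left modules are symmetric.
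\end{defn}

Suppose now that $R$ is also Koszul. Let $A=R^!$, formed with the pairing $\langle f\otimes g,u\otimes w\rangle=f(u)g(w)$, and choose dual bases $\{r_\alpha\}$ of $R_1$ and $\{a_\alpha\}$ of $A_1$. The vector space dual $M^*$ is a left $R$-module. On the free right $A$-module $D(M)=M^*\otimes A$, generated in degree $0$, define
$$\partial(\xi\otimes a)=\sum_\alpha r_\alpha\xi\otimes a_\alpha a .$$
Then $\partial$ is $A$-linear of degree one and $\partial^2=0$. Put $E(M)=\ker\partial/\im\partial$. For graded $M$ the next lemma is in \cite[Section 3]{Y}. We give a proof that does not need a grading.

\begin{lemma}\label{dual}
$\ld(M)=\reg(E(M))$, and $E(M)_i\cong\Tor_i^R(M,\F)^*$.
\end{lemma}

\begin{proof}
View $A_i^*$ as a subspace of $R_1^{\otimes i}$. The Koszul bimodule resolution of $R$ gives a free resolution $M\otimes A_\bullet^*\otimes R$ of $M$ with differential $d'\pm d''$. Here $d'$ multiplies the first factor of $A_i^*$ into $M$, and $d''$ multiplies the last factor into $R$. Thus $T_\bullet=\Tor^R_\bullet(M,\F)$ is the homology of $(M\otimes A^*_\bullet,d')$. The graded dual of this complex is $D(M)$, so $T_i^*=E(M)_i$.

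The map $T_i\to T_{i-1}\otimes R_1$ is the connecting homomorphism of $\Tor^R(M,-)$ for $0\to R_1\to R/R_+^2\to\F\to0$. Computed on the Koszul resolution, it is induced by $\pm d''$. It is therefore, up to sign, the transpose of the multiplication $E(M)_{i-1}\otimes A_1\to E(M)_i$. So the dual of the linear part is, up to signs, the Koszul complex $E(M)\otimes R_\bullet^*$, which computes $\Tor^A(E(M),\F)$. Hence
$$H_i(T_\bullet\otimes R)^*\cong\bigoplus_p\Tor_p^A(E(M),\F)_{p+i},$$
and the lemma follows.
\end{proof}

\section{Towers of Algebras}

\begin{defn}
Let $0=X_0\subset X_1\subset\cdots\subset X_n$ be finite dimensional vector spaces in degree one. Define subspaces of the tensor algebras $T(X_i)$ by
$$\Sigma_i=\bigoplus_{k=1}^i X_i\otimes X_{i-1}\otimes\cdots\otimes X_{i-k+1}.$$
A {\it tower of height $n$} for an algebra $A$ is a chain $\F=A^0\subset A^1\subset\cdots\subset A^n=A$ such that:

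(1) $A^i=T(X_i)/(Q_i)$ for a graded subspace $Q_i\subset\Sigma_i$, the inclusions being induced by those of the $X_i$;

(2) $A^i$ is free as a left $A^{i-1}$-module.

\noindent A graded right $A^i$-module is {\it $d$-steep} if it is presented by a finite dimensional space $G$ of generators of degree $d$ and a graded space of relations $Z\subset G\otimes\Sigma_i$.
\end{defn}

Linear relations are allowed in $Q_i$. Note that $\Sigma_i=X_i\otimes(\F\oplus\Sigma_{i-1})$ and $\Sigma_{i-1}\subset\Sigma_i$. The point of the definition is that truncating a steep module moves it one step down the tower.

\begin{lemma}\label{steep}
Let $N$ be a $d$-steep $A^i$-module.

{\rm(1)} If $i\geq 1$, then $N_{>d}\cong N'\otimes_{A^{i-1}}A^i$ for a $(d+1)$-steep $A^{i-1}$-module $N'$. In particular $N_{>d}$ is $(d+1)$-steep over $A^i$.

{\rm(2)} $\tau(N)\le d+i$.
\end{lemma}

\begin{proof}
Put $T=T(X_i)$ and $G'=G\otimes X_i$. Then
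$$N_{>d}=(G'\otimes T)\big/\big(ZT+(G\otimes Q_i)T+G'\otimes TQ_iT\big).$$
So $N_{>d}$ is presented over $A^i$ by the generators $G'$ and the relations $Z+G\otimes Q_i$. These relations lie in $G'\otimes(\F\oplus\Sigma_{i-1})$. After dividing $G'$ by the relations of degree $d+1$, we have a $(d+1)$-steep presentation with coefficients in $A^{i-1}$. This proves (1).

We prove (2) by induction on $i$, the case $i=0$ being trivial. By freeness, $\Tor^{A^i}(N_{>d},\F)=\Tor^{A^{i-1}}(N',\F)$, so $\tau(N_{>d})\le d+i$. Applied to the $0$-steep module $A^i$, this gives $\tau(A^i_+)\le i$, and hence $\tau(\F)\le i$ over $A^i$. Since $N/N_{>d}$ is a sum of copies of $\F(-d)$, we get $\tau(N)\le d+i$.
\end{proof}

\begin{thm}\label{tower}
Suppose $A$ has a tower of height $n\ge1$.

{\rm(1)} If a graded right $A$-module $N$ has a finite presentation with generators of degree at most $d$ and relations of degree at most $d+1$, then $\tau(N)\le d+n$.

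{\rm(2)} If $A=R^!$ for a finite dimensional Koszul algebra $R$, then every finitely generated right $R$-module $M$ has $\tau(E(M))\le n$ and $\ld(M)\le n-1$.
\end{thm}

\begin{proof}
Write the presentation as $N=F/K$ with $F$ free. Repeated use of \ref{steep}(1) on the summands of $F$ shows that $F_{\ge d}$ is $d$-steep. Its submodule $K_{\ge d}$ is generated in degrees $d$ and $d+1$. As $X_n\subset\Sigma_n$, the quotient $N_{\ge d}$ is again $d$-steep, so $\tau(N_{\geq d})\le d+n$. The module $N/N_{\ge d}$ has a finite filtration by modules $\F(-q)$ with $q<d$, and $\tau(\F)\le n$. This proves (1).

For (2), let $B=\im\partial$ and $C=D(M)/B$. By (1) with $d=0$ we have $\tau(C)\le n$, and hence $\tau(B(1))\le n-1$. The exact sequence
$$0\to E(M)\to C\xrightarrow{\ \partial\ } B(1)\to0$$
gives $\tau(E(M))\le n$. Since $C$ is generated in degree $0$, it also shows that $\Tor_0(E(M),\F)$ lies in degrees at most $n-1$. Thus $\reg(E(M))\le n-1$, and \ref{dual} applies.
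\end{proof}

The next lemma is our tool for checking freeness. In it, $B\langle X\rangle$ is the free product of $B$ and $T(X)$.

\begin{lemma}\label{free}
Let $B$ be a connected graded algebra and $X$ a vector space in degree one. Let $K$ be a graded submodule of the right $B$-module $X\otimes B$, and let $\theta:K\to B$ be a $B$-linear map of degree zero. Then
$$A=B\langle X\rangle/(k-\theta(k)\mid k\in K)$$
contains $B$ and is free as a left $B$-module.
\end{lemma}

\begin{proof}
Choose a graded vector space complement $L$ to $K$, and write $u=u_L+u_K$ for $u\in X\otimes B$. Let $N=B\otimes T(L)$ and $N^r=\bigoplus_{i\le r}B\otimes L^{\otimes i}$. We make the $N^r$ into an increasing sequence of right $B$-modules, starting from $N^0=B$. Given the structure on $N^r$, extend it to $N^{r+1}=B\oplus(N^r\otimes L)$ by
$$m\circ u=m\otimes u_L+m\,\theta(u_K),\qquad (m\otimes l)b=m\circ(lb),$$
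where $m\in N^r$, $l\in L$ and $b\in B$. The identity $(m\circ u)b=m\circ(ub)$ holds for $u\in L$ by definition, and for $u\in K$ by the linearity of $\theta$. So it holds for all $u$, and the extended action is associative.

Let $x\in X$ act on $N$ by $m\mapsto m\circ(x\otimes1)$. Then each $u\in X\otimes B$ acts by $m\mapsto m\circ u$. In particular $k$ and $\theta(k)$ act alike, so $N$ is a right $A$-module. The multiplication map $\pi:N\to A$ is left $B$-linear. By induction on $r$ it is also right $A$-linear, so it is onto. It is injective because $1\cdot\pi(m)=m$ for all $m\in N$.
\end{proof}

\section{The First Main Theorem}

We prove the equivalences of Theorem \ref{intro1} with two additions. Optimality is trivial for $n=1$, and for $n\ge2$ it is shown in \ref{lattice} and \ref{ladder}.

\begin{thm}\label{main1}
Let $\Gamma$ be a finite ranked poset of rank $n$ and $R=R_\Gamma$. The following are equivalent, whether modules are taken on the left or on the right.

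{\rm(1)} $R$ is Koszul.

{\rm(2)} Some non-free finitely generated module has finite linearity defect.

{\rm(3)} Every finitely generated module has linearity defect at most $n-1$.

{\rm(4)} Some non-free finitely generated graded module has finite regularity.

\noindent In that case the Poincar\'e series of every finitely generated module has the form $p(t)/H(R,-t)$, where $H(R,t)$ is the Hilbert series and $p$ is a polynomial of degree at most $n$.
\end{thm}

Let $V_i\neq0$ be the span of the $r_x$ with $\rk(x)=i$, for $1\le i\le n$. The relations of $R$ are homogeneous with respect to the sequence of ranks of a monomial. Hence $V_iV_j=0$ unless $j=i-1$, and
$$R_+=\bigoplus_{i\ge j}V_iV_{i-1}\cdots V_j=\bigoplus_iV_iR=\bigoplus_jRV_j$$
(compare \cite{CPS}). Dually, the relations of $A'_\Gamma$ are spanned by elements of the spaces $V_i^*\otimes V_{i-1}^*$. These properties pass to the opposite algebras when $i$ is replaced by $n+1-i$. The arguments about modules below use nothing else, so we give them for right modules.

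\begin{lemma}\label{summand}
Let $n\ge3$, let $M$ be a non-free finitely generated $R$-module, and let $i\ge2$. Then $\F$ is a direct summand of $\Omega^{i+2}M$. If $M$ is graded and $\Tor^R_i(M,\F)_q\ne0$, then $\F(-q-2)$ is a graded summand of $\Omega^{i+2}M$.
\end{lemma}

\begin{proof}
Call a module $N$ {\it layered} if it has a vector space decomposition $N=\bigoplus_{j=1}^nN^j$ with $N^jV_{j-1}\subset N^{j-1}$ and $N^jV_k=0$ for $k\ne j-1$. The module $N=\Omega^iM$ is the kernel of $F_{i-1}\to F_{i-2}$. It lies in $F_{i-1}R_+=\bigoplus_jF_{i-1}V_j$, and the differential respects this decomposition. So $N$ is layered. It is non-zero, because otherwise some non-zero syzygy inside a module $F_kR_+$ would be free, whereas $F_kR_+$ is annihilated by the top component of $R$.

Any layered module $N$ has minimal generators $g_\alpha\in N^{j_\alpha}$, which can be taken homogeneous in the graded case. If $\epsilon_\alpha$ are the corresponding free generators, then
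$$\bigoplus_\alpha\ \bigoplus_{k\ne j_\alpha-1}\epsilon_\alpha V_kR\ \subset\ \Omega N\ \subset\ \bigoplus_\alpha\bigoplus_k\epsilon_\alpha V_kR .$$
Each module $\epsilon_\alpha V_kR$ on the left is therefore a direct summand of $\Omega N$. In particular every $g_\alpha$ contributes a summand $V_nR$. This module is itself layered, with its generators in layer $n$. As $n-1\ne1$, its syzygy has the summand $V_1R=V_1$, a non-zero sum of copies of $\F$. If $g_\alpha$ has degree $q$, these copies lie in degree $q+2$.
\end{proof}

\begin{proof}[Proof of \ref{main1}]
Assume (1). Put $X_i=V_1^*\oplus\cdots\oplus V_i^*$, and let $A^i$ be generated by $X_i$ with those relations of $A'_\Gamma$ that lie in $V_k^*\otimes V_{k-1}^*$ for $k\le i$. These relations belong to $\Sigma_i$. Moreover $A^i$ arises from $A^{i-1}$ by the construction of \ref{free}, with $X=V_i^*$ and $\theta=0$. So $A'_\Gamma$ has a tower of height $n$, and \ref{tower} gives (3). By \ref{dual}, the Poincar\'e series of $M$ is the Hilbert series of $E(M)$. Since $\tau(E(M))\le n$, this is $p(t)H(A'_\Gamma,t)=p(t)/H(R,-t)$ with $\deg p\le n$.

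The module $\F$ shows that (3) implies (2) and that (1) implies (4). It remains to deduce (1) from (2) and from (4). Ranked posets of rank at most two are Cohen-Macaulay, so by \ref{KS} we may assume $n\ge3$.

Let $M$ be as in (2), and take $i\ge\max(4,\ld(M))$. The linear part of the resolution of $\Omega^iM$ is exact in positive degrees. By \ref{summand}, the same holds for $\F$. The linear part for $\F$ has $H_0=R/R_1R=\F$, so it is a linear resolution of $\F$. Thus $R$ is Koszul.

Under (4), Lemma \ref{summand} shows that $r=\reg(\F)$ is finite. Suppose $r>0$, and choose $i$ with $\Tor_i^R(\F,\F)_{i+r}\ne0$. Then $i\ge2$, so $\F(-i-r-2)$ is a summand of $\Omega^{i+2}\F$. It follows that $\Tor^R_{2i+2}(\F,\F)_{2i+2+2r}\ne0$, which contradicts the definition of $r$. Hence $r=0$.
\end{proof}

\section{The Second Main Theorem}

\begin{defn}
Consider all sets $W\subset\Gamma(j)$ with $|W|\ge2$, all upper bounds $b$ of $W$, and all $i$ with $\tilde H^i(\Delta((W,b)))\ne0$. Let $\lambda(\Gamma)$ be the largest value of $\rk(b)-j-1-i$, or $0$ if there are no such data.
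\end{defn}

Since $j\geq1$ and $-1\le i\le\rk(b)-j-2$, we have $0\le\lambda(\Gamma)\le n-1$. By \ref{main1} and \ref{KS}, condition (1) of Theorem \ref{intro2} forces $\Gamma$ to be Cohen-Macaulay. That theorem is therefore a consequence of the following one.

\begin{thm}\label{main2}
If $\Gamma$ is Cohen-Macaulay, then the largest linearity defect of a finitely generated left $R_\Gamma$-module is exactly $\lambda(\Gamma)$.
\end{thm}

We first relate left modules over $A'=A'_\Gamma$ to representations of posets. The construction is close in spirit to Shelton's resolution of the trivial module \cite[Section 3]{Sh}.

A {\it diagram} on a finite poset $P$ is a covariant functor $\cG$ from $P$ to finite dimensional vector spaces. For an upward closed subset $U$, let $\F_U$ be the diagram that is $\F$ on $U$, with identity maps, and zero elsewhere. We abbreviate $\F_{P_{\ge u}}$ to $\F_{\geq u}$. Every diagram has the finite {\it standard resolution}, with $i$-th term
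$$\bigoplus_{u_0<\cdots<u_i}\cG(u_0)\otimes\F_{\ge u_i}$$
and the simplicial differential. Its value at $x$ is exact because $P_{\le x}$ has a greatest element.

If a good monomial $\mu\ne1$ has last factor $e(x,k)$, put $h(\mu)=x$. Let $\cM_j$ be the set of such $\mu$ with $\rk(x)-k=j$. Theorem \ref{basis} gives the following two facts.

(a) If $\mu\in\cM_j$ and $\nu$ is a good monomial, then $\nu\mu\in\cM_j$ and $h(\nu\mu)\ge h(\mu)$. Indeed, one reaches the good form of $\nu\mu$ by merging adjacent factors. A merger either leaves the last factor $e(x,k)$ alone or replaces it by some $e(z,\rk(z)-j)$ with $z>x$.

(b) If $\rk(x)>j$, right multiplication by $e(x,\rk(x)-j)$ is a bijection from the set of all good monomials to $\{\mu\in\cM_j\mid h(\mu)\ge x\}$. Its inverse deletes the last factor if $h(\mu)=x$, and shortens that factor to $e(z,\rk(z)-\rk(x))$ if $h(\mu)=z>x$.

For a diagram $\cG$ on $P_j=\{x\in\Gamma\mid\rk(x)>j\}$, define
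$$\Phi_j(\cG)=\bigoplus_{\mu\in\cM_j}\mu\otimes\cG(h(\mu)),$$
graded by the degree of $\mu$. By (a) this is a left $A'$-module: $\nu$ multiplies the first factor and applies $\cG(h(\mu))\to\cG(h(\nu\mu))$ to the second. The functor $\Phi_j$ is exact. By (b), $\Phi_j(\F_{\ge x})$ is free on one generator of degree $\rk(x)-j$.

\begin{lemma}\label{upset}
If $U\subset P_j$ is upward closed, then
$$\Tor_p^{A'}(\F,\Phi_j(\F_U))_q\cong\bigoplus_{b\in U,\ \rk(b)=j+q}\tilde H_{p-1}(\Delta(U_{<b})).$$
\end{lemma}

\begin{proof}
Applying $\Phi_j$ to the standard resolution of $\F_U$ gives a free resolution. It has one generator of degree $\rk(u_p)-j$ for each chain $u_0<\cdots<u_p$ in $U$. After tensoring with $\F$, the face that deletes $u_p$ vanishes for degree reasons. What remains is the sum, over $b=u_p$, of the augmented chain complexes of $\Delta(U_{<b})$, shifted by one.
\end{proof}

For $W\subset\Gamma(j)$ with $|W|\ge2$, let $U(W)\subset P_j$ be the set of upper bounds of $W$, and put $L_W=\Phi_j(\F_{U(W)})$. Since $U(W)_{<b}=(W,b)$, the lemma says that $\lambda(\Gamma)$ is the maximum of $0$ and the numbers $\reg(L_W)$.

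\begin{proof}[Proof of \ref{main2}]
Write $\lambda=\lambda(\Gamma)$. Let $M$ be a finitely generated left $R_\Gamma$-module and $N=M^*$. We use the left-handed form of \ref{dual}, in which
$$D(M)=A'\otimes N,\qquad \partial(a\otimes\xi)=\sum_{y\in\Gamma_+}av_y\otimes\xi r_y .$$
For $W\subset\Gamma_+$ put
$$N(W)=\Big\{\xi\in N\ \Big|\ \sum_{y\in\Gamma_+}\xi r_y=0\ \text{ and }\ \xi r_y=0\text{ for all }y\notin W\Big\}.$$
These spaces increase with $W$, and $N(W)=N(\emptyset)$ when $|W|\le1$.

For $\mu\in\cM_j$ with $j\ge1$, let $W_\mu=\Gamma(j)\cap[*,h(\mu)]$. For all other good monomials let $W_\mu=\emptyset$. Right multiplication by $v_y$ lengthens the last factor of $\mu$ if $y\in W_\mu$, and appends the factor $e(y,1)$ otherwise. Hence $\mu v_y=\mu'v_{y'}$ if and only if $\mu=\mu'$ and either $y=y'$ or $y,y'\in W_\mu$. It follows that
\begin{equation}\label{kernel}
Z:=\ker\partial=\bigoplus_\mu\mu\otimes N(W_\mu).
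\end{equation}
Thus $Z$ contains the free module $A'\otimes N(\emptyset)$, and the quotient is $\bigoplus_{j\ge1}\Phi_j(\cG_j)$, where $\cG_j(x)=N(\Gamma(j)\cap[*,x])/N(\emptyset)$.

The diagram $\cG_j$ is the pullback, along $x\mapsto\Gamma(j)\cap[*,x]$, of the diagram $W\mapsto N(W)/N(\emptyset)$ on the lattice of subsets of $\Gamma(j)$. The latter vanishes for $|W|\le1$, so its standard resolution involves only the $\F_{\ge W}$ with $|W|\ge2$. Pullback is exact and takes $\F_{\ge W}$ to $\F_{U(W)}$. Therefore $\Phi_j(\cG_j)$ has a finite resolution by direct sums of the modules $L_W$.

For any graded modules $K\subset L$ we have $\reg(L/K)\le\max(\reg(L),\reg(K)-1)$. This gives $\reg(\Phi_j(\cG_j))\le\lambda$, and so $\reg(Z)\le\lambda$. Applied to $\im\partial\cong(D(M)/Z)(-1)$, it gives $\reg(\im\partial)\le\max(1,\lambda)$. Applied once more, it gives
$$\ld(M)=\reg(Z/\im\partial)\le\lambda .$$

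Conversely, fix $W\subset\Gamma(j)$ with $|W|\ge2$. Let $N_1$ be spanned by elements $\eta_w$, $w\in W$, with the single relation $\sum\eta_w=0$. Make $N=\F\xi\oplus N_1$ a right $R_\Gamma$-module by setting $\xi r_w=\eta_w$ for $w\in W$, all other products with generators being zero. Each $\eta_w$ is non-zero, so $\xi\in N(W')$ if and only if $W\subset W'$. By \eqref{kernel}, the kernel of $\partial:A'\otimes\xi\to A'\otimes N_1$ is $L_W$. This kernel is a direct summand of $E(N^*)$, so $\ld(N^*)\ge\reg(L_W)$. Thus the value $\lambda$ is attained when $\lambda>0$. When $\lambda=0$ it is attained by $R_\Gamma$ itself.
\end{proof}

\section{A Few Examples}

\begin{example}\label{lattice}
Let $\Gamma$ be a Cohen-Macaulay lattice. If $W$ has two or more elements, all of one rank, then $(W,b)=[\bigvee W,b)$. This is empty if $b=\bigvee W$ and is a cone otherwise. Hence
$$\lambda(\Gamma)=\max_j\Big(\rk\big(\textstyle\bigvee\Gamma(j)\big)-j\Big).$$
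If the top element is the join of the atoms, this number is $n-1$. Thus every geometric lattice attains the bound of \ref{intro1} on the left. For the lattice of Young diagrams contained in a given diagram $\nu$, the formula becomes
$$\lambda(\Gamma)=\max_{1\le j\le|\nu|}\big(\#\{(p,q)\in\nu\mid pq\le j\}-j\big).$$
Both kinds of lattice are semimodular, and hence Cohen-Macaulay \cite{BGS}.
\end{example}

\begin{example}\label{ladder}
Let $n\ge2$. Let $\Gamma$ have elements $*=c_0,c_1,\dots,c_{n-1}$, $a_1,\dots,a_n$ and $b_1,\dots,b_n$, all distinct except that $a_1=b_1$. The subscript is the rank, and the edges are
$$c_i\to c_{i-1},\quad a_i\to a_{i-1},\quad a_i\to c_{i-1},\quad b_i\to b_{i-1},\quad b_i\to c_{i-1},$$
whenever both ends are defined. Each of $[*,a_n]$ and $[*,b_n]$ is a product of two chains, so $\Gamma$ is Cohen-Macaulay.

In $A'=A'_\Gamma$ write $x$ for $v_x$, and put $z_i=a_i-c_i$ and $w_i=b_i-c_i$. The form of the relations shows that $A'_+=\bigoplus_xxA'$. It also shows that the right annihilators of $c_i$, $a_{i+1}$ and $b_{i+1}$ are $0$, $z_iA'$ and $w_iA'$, for $1\le i<n$. So for $i\ge2$ the right annihilator of $a_i-b_i$ is $I_i=z_{i-1}A'\cap w_{i-1}A'$. Clearly $I_2=z_1A'$. For $2\le i<n$, the direct sum shows that $z_if=w_ig$ if and only if $f=g\in I_i$. Hence $I_{i+1}=z_iI_i=c_iI_i$. It follows that $I_n$ is generated by
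$$z_{n-1}\cdots z_2z_1=\pm\, c_{n-1}\cdots c_2z_1\ne0,$$
an element of degree $n-1$.

Let $u=a_n-b_n$. Define a two dimensional right $R_\Gamma$-module $M$ by giving $M^*$ a basis $\xi_0,\xi_1$ with $r\xi_0=\langle r,u\rangle\xi_1$ and $r\xi_1=0$ for all $r$ of degree one. Then $\partial(\xi_0\otimes f)=\xi_1\otimes uf$, so $I_n$ is a direct summand of $E(M)$. By \ref{dual} and \ref{main1}, $\ld(M)=n-1$.

On the left the answer is different. The only sets $W$ that contribute to $\lambda(\Gamma)$ are $\{a_j,c_j\}$ and $\{b_j,c_j\}$. For these, $(W,b)$ is a chain, which is empty only when $\rk(b)=j+1$. So $\lambda(\Gamma)=1$.
\end{example}

\section{On the Splitting Algebra}

A connected graded algebra is {\it left graded coherent} if every homogeneous map of finitely generated graded free left modules has a finitely generated kernel. Only the last sentence of the next theorem places any hypothesis on the ranked poset.

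\begin{thm}\label{main3}
Let $\Gamma$ be a finite ranked poset of rank $n$ and $A=A_\Gamma$. If a graded right $A$-module $N$ has a finite presentation with generators of degree at most $d$ and relations of degree at most $d+1$, then
$$\Tor_p^A(N,\F)_q=0\quad\text{for all } p \text{ and all } q>d+n .$$
The following are equivalent.

{\rm(1)} $H^1(\Delta(\Gamma_{>a}))=0$ for all $a\in\Gamma$.

{\rm(2)} The statement above holds for left modules.

{\rm(3)} $A$ is left graded coherent.

{\rm(4)} The left module $\Hom_A(A_+,A)$ of right module maps is finitely generated.

\noindent If $\Gamma$ is Cohen-Macaulay, then $\ld(M)\le n-1$ for all finitely generated right $A^!$-modules, the same holds for left modules under {\rm(1)}, and the left module $(A^!)^*$ has infinite linearity defect when {\rm(1)} fails.
\end{thm}

Condition (1) holds whenever $\Gamma$ has a greatest element. For the face poset of a graph, it holds exactly when the graph is a forest. Conditions of this kind are familiar from the study of posets of cohomological dimension one \cite{Ch}.

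We need three lemmas. The operator constructed in the first is responsible for both the bound and its failure.

\begin{lemma}\label{theta}
Let $C$ be a layered poset with $H^1(\Delta(C))=0$. Then there are $p_y\in(A_C)_1$, $y\in C$, with $e_{yz}=p_y-p_z$ for every edge. For any such choice, there is an endomorphism $\Theta$ of the right module $(A_C)_+$, of degree one, with $\Theta(e_{yz})=p_ye_{yz}$. If $y\geq z$ differ in height by $l$, then, coefficient by coefficient,
\begin{equation}\label{thetaf}
\Theta(f_{yz}-s^l)=(s+p_y)f_{yz}-s^l(s+p_z).
\end{equation}
\end{lemma}

\begin{proof}
Assign to each pair $y>z$ the sum of the edges on a path from $y$ to $z$. This is a well-defined $1$-cocycle on $\Delta(C)$ with values in $(A_C)_1$. It is a coboundary, which gives the $p_y$.

Let $T$ be the free algebra on the edges. The formula for $\Theta(e_{yz})$ defines a right $T$-linear map $\Theta:T_+\to(A_C)_+$. We check \eqref{thetaf} with $f_\pi\in T[s]$ in place of $f_{yz}$ on the left side, by induction on the length $l$ of the path $\pi$. For $l=0$ both sides vanish. Otherwise let $\pi$ consist of $e=e_{yu}$ followed by $\pi'$. Then $f_\pi-s^l=s(f_{\pi'}-s^{l-1})-ef_{\pi'}$, so
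$$\Theta(f_\pi-s^l)=\big(s(s+p_u)-p_ye\big)f_{uz}-s^l(s+p_z).$$
Since $s(s+p_u)-p_ye=(s+p_y)(s-e)$, this completes the induction.

The right side of \eqref{thetaf} does not depend on the path, so $\Theta$ kills each defining relation $\rho$ of $A_C$. It then kills $\rho T$ and $T_+\rho T$ by right linearity. Hence $\Theta$ descends to $(A_C)_+$.
\end{proof}

\begin{lemma}\label{splittower}
Let $P$ be a layered poset of height $n$ with $H^1(\Delta(P_{<x}))=0$ for all $x\in P$. For every downward closed $Q\subset P$, the algebra $A_P$ contains $A_Q$ and is free as a left $A_Q$-module. Consequently $A_P$ has a tower of height $n$.
\end{lemma}

\begin{proof}
The hypothesis passes to downward closed subsets, and we induct on $|P|$. We may assume $Q\ne P$. Choose a maximal element $x$ of $P$ outside $Q$. Put $C=P_{<x}$ and $B=A_{P\setminus\{x\}}$, and let $X$ be the span of the edges $e_{xy}$. By induction $B$ is left free over both $A_Q$ and $A_C$. So it suffices to show that $A_P$ arises from $B$ as in \ref{free}.

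The algebra $A_P$ is the quotient of $B\langle X\rangle$ by the coefficients of the equations
$$e_{xy}f_{yz}-e_{xy'}f_{y'z}=s(f_{yz}-f_{y'z}),\qquad x\to y,\quad x\to y',\quad z\le y,y' .$$
Let $K\subset X\otimes B$ be the submodule generated by the coefficients of the left sides. We need a $B$-linear map $\theta:K\to B$ taking each left side to the corresponding right side.

Take $p_y$ and $\Theta$ from \ref{theta}. By freeness, $(A_C)_+B\cong(A_C)_+\otimes_{A_C}B$, so $\Theta$ extends to a $B$-linear endomorphism of $(A_C)_+B$. Define $B$-linear maps $\sigma,\sigma':X\otimes B\to B$ by $\sigma(e_{xy}\otimes b)=b$ and $\sigma'(e_{xy}\otimes b)=p_yb$. The polynomials $f_{yz}$ and $f_{y'z}$ are monic of the same degree, so $\sigma(K)\subset(A_C)_+B$. We may thus set $\theta=\Theta\sigma-\sigma'$ on $K$. By \eqref{thetaf}, it takes the left side above to
$$(s+p_y)f_{yz}-(s+p_{y'})f_{y'z}-p_yf_{yz}+p_{y'}f_{y'z}=s(f_{yz}-f_{y'z}).$$
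This proves the first assertion.

For the tower, let $A^i$ be the algebra of the subposet of elements of height at most $i$, and let $X_i$ be the span of its edges. A defining relation of $A^i$ is a combination of products of edges whose initial vertices have strictly decreasing heights. It therefore lies in $\Sigma_i$.
\end{proof}

For $C=\Gamma$ we take $p_y=v_y$ in \ref{theta}. This gives an endomorphism of $(A_\Gamma)_+$ with $\Theta(e_{xy})=v_xe_{xy}$.

\begin{lemma}\label{obstruction}
Let $A=A_\Gamma$. If $\Hom_A(A_+,A)$ is a finitely generated left module, then $H^1(\Delta(U))=0$ for every upward closed $U\subset\Gamma_+$.
\end{lemma}

\begin{proof}
The module $\Hom_A(A_+,A)$ is graded, and $\Theta^k$ has degree $k$. So for large $k$ we can write $\Theta^k=\sum_i a_i\psi_i$ with $a_i\in A_+$ and $\psi_i\in\Hom_A(A_+,A)$. If a map of right modules $\phi:A_+\to N$ satisfies $\phi\Theta=\phi$, then $\phi=\sum_i\phi(a_i)\psi_i$. Such a map lifts along any surjection onto $N$, since we can lift the elements $\phi(a_i)$. We shall build such a $\phi$ from a cocycle on $\Delta(U)$, where we may assume $U\neq\emptyset$.

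First suppose that operators $v_x$, $x\in\Gamma$, act on the right of a vector space and satisfy
\begin{equation}\label{special}
v_*=0,\qquad v_xv_y=v_y\quad\text{for }x\ge y .
\end{equation}
Put $e_{xy}=v_x-v_y$. Then $(s-e_{xy})(s-v_y)=s(s-v_x)$. For a path $\pi$ of length $l$ from $x$ to $z$ this gives $f_\pi\cdot(s-v_z)=s^l(s-v_x)$. Monic polynomials can be cancelled, so $f_\pi$ depends only on $x$ and $z$. Hence the space is a right $A$-module.

Let $\tilde N$ be the space of functions $U\to\F$. For $x\notin U$ let $v_x$ act as zero. For $x\in U$ put
$$(mv_x)(u)=\begin{cases}m(u)&\text{if }u\le x,\\ m(x)&\text{otherwise.}\end{cases}$$
The function $mv_y$ depends only on the restriction of $m$ to $U_{\le y}$, so \eqref{special} holds. The constant function $\one$ is fixed by $v_x$ for $x\in U$, and it spans a submodule. Let $N=\tilde N/\F\one$.

Let $\omega$ be a $1$-cocycle on $\Delta(U)$. Setting $\omega(x,x)=0$, we have $\omega(u,x)=\omega(u,y)+\omega(y,x)$ for all $u\le y\le x$ in $U$. For $x\in\Gamma$ define $m_x\in\tilde N$ by $m_x(u)=\omega(u,x)$ if $u\le x$, and $m_x(u)=0$ otherwise. Then $m_x=0$ for $x\notin U$, and
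$$m_xv_y=m_y+\omega(y,x)\one\quad\text{for } y\le x\text{ in }U .$$
So the classes in $N$ satisfy $\bar m_xv_y=\bar m_y$ for all $y\le x$ in $\Gamma$. Consequently the rule $\epsilon v_x=\bar m_x$ extends \eqref{special} to $N\oplus\F\epsilon$. Define $\phi:A_+\to N$ by $\phi(a)=\epsilon a$. For every edge,
$$\phi\Theta(e_{xy})=\epsilon v_x(v_x-v_y)=\bar m_x-\bar m_y=\phi(e_{xy}).$$
Thus $\phi\Theta=\phi$, and $\phi$ has a lift $\tilde\phi:A_+\to\tilde N$.

Both $\tilde\phi$ and $\tilde\phi\Theta$ lift $\phi$. So there are scalars $t_x,t'_x$ with $\tilde\phi(v_x)=m_x+t_x\one$ and $\tilde\phi\Theta(v_x)=m_x+t'_x\one$. For an edge $x\to y$ inside $U$ we have
$$\tilde\phi\Theta(v_x-v_y)=(m_x+t_x\one)(v_x-v_y)=m_x-m_y-\omega(y,x)\one .$$
Hence $\omega(y,x)=t'_y-t'_x$. As $U$ is upward closed, any two comparable elements of $U$ are joined by a path inside $U$. So this equation holds for all $y<x$ in $U$, and $\omega$ is a coboundary.
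\end{proof}

\begin{proof}[Proof of \ref{main3}]
Each $\Gamma_{<x}$ is empty or has a least element. So $A$ has a tower of height $n$ by \ref{splittower}, and \ref{tower} gives both assertions about right modules. Condition (1) is the hypothesis of \ref{splittower} for the opposite poset, with height function $n-\rk$. Hence (1) implies (2), and in the Cohen-Macaulay case it implies the bound for left $A^!$-modules.

Applying (2) to the cokernel of a map of free modules shows that its kernel is finitely generated, so (2) implies (3). Dualizing a finite presentation of the right module $A_+$ exhibits $\Hom_A(A_+,A)$ as such a kernel, so (3) implies (4). By \ref{obstruction}, (4) implies (1).

Finally, let $\Gamma$ be Cohen-Macaulay, let $R=A^!$, and let $M$ be the left module $R^*$. Then $D(M)$ is the complex
$$A\to A\otimes R_1\to A\otimes R_2\to\cdots .$$
The space $R_2^*$ is the space of quadratic relations of $A$. So $\sum_\alpha g_\alpha\otimes r_\alpha$ is a cycle exactly when $a_\alpha\mapsto g_\alpha$ defines a right module map $A_+\to A$. Thus $E(M)$ has as a direct summand the quotient of $\Hom_A(A_+,A)$ by a cyclic submodule. If (1) fails, this summand is not finitely generated. Its graded components are finite dimensional, so it has minimal generators in arbitrarily large degrees. By \ref{dual}, $\ld(M)=\infty$.
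\end{proof}

It remains to see that the bounds on the right are optimal.

\begin{example}\label{sharpA}
Let $\Gamma$ be the poset of \ref{ladder}, and define $z_i$, $w_i$ and $u$ in $A=A_\Gamma$ by the same formulas as there. The element $z_i$ is the difference of the two edges leaving $a_{i+1}$, so $\Theta(z_i)=a_{i+1}z_i$. Likewise $\Theta(w_i)=b_{i+1}w_i$.

Put $g_0=1$ and $g_i=z_ig_{i-1}$. Suppose that $g_i=w_ig_{i-1}$, as is true for $i=1$. Then $a_{i+1}g_i=\Theta(g_i)=b_{i+1}g_i$, and so $g_{i+1}=w_{i+1}g_i$ if $i+1<n$. By induction, $ug_{n-1}=0$.

Now pass to leading forms by \ref{basis}(1), and use the description of $I_n$ in \ref{ladder}. It shows that $g_{n-1}\ne0$, and that $ug\neq0$ for every non-zero homogeneous $g$ of degree less than $n-1$. So $g_{n-1}$ is a minimal generator of the right annihilator of $u$, and $\Tor_2^A(A/uA,\F)_n\ne0$. This attains the first bound of \ref{main3}, with $d=0$. The two dimensional right $A^!$-module built from $u$ as in \ref{ladder} has linearity defect $n-1$. This completes the proof of Theorem \ref{intro3}.
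\end{example}

\begin{thebibliography}{99}

\bibitem{BGS}
A.~Bj\"orner, A.~M. Garsia and R.~P. Stanley, \emph{An introduction to Cohen-Macaulay partially ordered sets}, Ordered sets (Banff, 1981), Reidel, Dordrecht, 1982, 583--615.

\bibitem{Bo}
A.~M. Bouhada, \emph{Koszul duality for quadratic monomial algebras}, arXiv:2604.20177.

\bibitem{CPS}
T.~Cassidy, C.~Phan and B.~Shelton, \emph{Noncommutative Koszul algebras from combinatorial topology}, J. Reine Angew. Math. \textbf{646} (2010), 45--63.

\bibitem{Ch}
C.~C. Cheng, \emph{Finite partially ordered sets of cohomological dimension one}, J. Algebra \textbf{40} (1976), 340--347.

\bibitem{DE}
H.~Dao and D.~Eisenbud, \emph{Burch index, summands of syzygies and linearity in resolutions}, Bull. Iranian Math. Soc. \textbf{49} (2023).

\bibitem{EFS}
D.~Eisenbud, G.~Fl{\o}ystad and F.-O. Schreyer, \emph{Sheaf cohomology and free resolutions over exterior algebras}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4397--4426.

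\bibitem{GRSW}
I.~Gelfand, V.~Retakh, S.~Serconek and R.~L. Wilson, \emph{On a class of algebras associated to directed graphs}, Selecta Math. (N.S.) \textbf{11} (2005), 281--295.

\bibitem{HI}
J.~Herzog and S.~Iyengar, \emph{Koszul modules}, J. Pure Appl. Algebra \textbf{201} (2005), 154--188.

\bibitem{IR}
S.~B. Iyengar and T.~R\"omer, \emph{Linearity defects of modules over commutative rings}, J. Algebra \textbf{322} (2009), 3212--3237.

\bibitem{K}
T.~Kloefkorn, \emph{Weakly Cohen-Macaulay posets and a class of finite-dimensional graded quadratic algebras}, arXiv:1603.09038.

\bibitem{KS}
T.~Kloefkorn and B.~Shelton, \emph{Splitting algebras: Koszul, Cohen-Macaulay and numerically Koszul}, arXiv:1207.1330.

\bibitem{Pi}
D.~Piontkovski, \emph{Linear equations over noncommutative graded rings}, arXiv:math/0404419.

\bibitem{Sh}
B.~Shelton, \emph{Splitting algebras II: the cohomology algebra}, arXiv:1208.2202.

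\bibitem{Y}
K.~Yanagawa, \emph{Linearity defect and regularity over a Koszul algebra}, arXiv:0707.1134.

\end{thebibliography}
\end{document}
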